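\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\L{\Lambda}
\def\V{\mathcal{V}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\eps{\epsilon}
\def\ol{\overline}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\begin{document}

\title{On the algebraic unknotting number of a Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodzik and Friedl proved that the algebraic unknotting number of a knot $K$ equals an invariant $n(K)$ of its Blanchfield form. We determine how many crossing changes are needed if each one has to be a twist in a band of a prescribed Seifert surface. When the Seifert matrix $V$ is nonsingular, the answer lies between $\max\{n(K),\rho(V)\}$ and $\max\{n(K),\rho(V)+1\}$, where $\rho(V)$ is a $p$-adic invariant of $V$. Both bounds are attained. We also show that every S-equivalence class contains a knot for which the classical lower bounds on the unknotting number and on the genus are both sharp.
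\end{abstract}

\maketitle

%===========================================
\section{Introduction}

Let $K\subset S^3$ be a knot. Murakami's \emph{algebraic unknotting number} $u_a(K)$ is the length of a shortest sequence of crossing changes leading from $K$ to a knot with Alexander polynomial one \cite{Mu90,Fo94,Sa99}. Write $\L=\Z[t^{\pm1}]$. A hermitian $n\times n$ matrix $A$ over $\L$ with $\det A\neq0$ defines a form $\lambda(A)$ on $\L^n/A\L^n$ by $(x,y)\mapsto \ol{x}^TA^{-1}y\in\Q(t)/\L$. Let $n(K)$ be the least size of such a matrix for which $\lambda(A)$ is isometric to the Blanchfield form $Bl(K)$ and $A(1)$ is diagonalizable over $\Z$. Borodzik and Friedl showed in \cite{BF15} that $n(K)\le u_a(K)$. In \cite{BF14}, extending a result of Fogel \cite{Fo94} for $n(K)=1$, they showed that
\begin{equation}\label{eq:bf}
n(K)=u_a(K).
\end{equation}
Since then Feller and Lewark \cite{FL19} have removed the condition on $A(1)$ when it is indefinite, and Borodzik and Politarczyk \cite{BP26} have given an algorithm which decides whether $u_a(K)=1$.

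These results do not bound the genus of the knots that the crossing changes produce. In this paper we require the crossing changes to take place in a given Seifert surface $F$. A \emph{band twist} inserts a full twist into $F$ along a nonseparating properly embedded arc. It changes one crossing of $\partial F$, and it does not change the genus of the surface. We denote by $u_a(F)$ the least number of successive band twists after which the boundary has Alexander polynomial one. Thus $u_a(K)\le u_a(F)$. (For the algebraic genus, the question of what can be achieved on a fixed Seifert surface was raised in \cite[Section~2]{FL18}.)

Besides $n(K)$, one more invariant enters.

\begin{definition}\label{def:rho}
Let $V$ be a Seifert matrix of size $2g$. We denote by $\rho(V)$ the least $m\ge0$ such that, for every prime $p$, the matrix $tV-V^T$ is the upper left block of a square matrix of size $2g+m$ over $\Z_p[[t]]$ whose determinant divides $t^g$.
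\end{definition}

Only the primes dividing $\det V$ impose a condition. Moreover $\rho(V)$ is at most the number of generators of the abelian group $\operatorname{coker}V$, see Section~\ref{sec:completions}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be a Seifert surface for $K$ with nonsingular Seifert matrix $V$. Then
\[ \max\{n(K),\rho(V)\}\ \le\ u_a(F)\ \le\ \max\{n(K),\rho(V)+1\}.\]
In particular $u_a(F)=n(K)$ whenever $n(K)>\rho(V)$.
\end{theorem}

The hypothesis holds, for instance, for all minimal genus Seifert surfaces of alternating knots and of fibered knots. The theorem cannot be sharpened in its own terms. The number $\rho(V)$ can be arbitrarily large while $n(K)\le2$ (Example~\ref{ex:rho}). For every $g\geq 1$ there are two surfaces with $n(K)=\rho(V)=g$, with isometric Blanchfield forms and with Seifert matrices congruent over every $\Z_p$, such that $u_a(F)$ is $g$ for one and $g+1$ for the other (Example~\ref{ex:gap}).

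The next theorem makes no assumption on the Seifert matrix.

\begin{theorem}\label{thm:cons}
Let $K$ be a knot with $\Delta_K\neq1$, and let $n=n(K)$.
\begin{enumerate}
\item If the leading coefficient of $\Delta_K$ is not divisible by the $n$-th power of a prime, then $u_a(F)=n$ for every Seifert surface $F$ of $K$. In particular $K$ can be turned into a knot with Alexander polynomial one by $u_a(K)$ crossing changes, passing only through knots of genus at most $g(K)$.
\item Every Seifert surface of $K$ has a stabilization $F$ with $u_a(F)=n$.
\item There is a knot $K'$, S-equivalent to $K$, with unknotting number $u(K')=n$ and with $2g(K')=\deg\Delta_K$.
\end{enumerate}
\end{theorem}

Part (2) contains \eqref{eq:bf}, which we do not use. The last assertion of part (1) fails without the hypothesis on the leading coefficient (Example~\ref{ex:twobridge}). Both theorems follow from Theorem~\ref{thm:signed}, which also prescribes the signs of the twists. One point is left open. For a singular Seifert matrix the lower bound of Theorem~\ref{thm:main} still holds, but we prove the upper bound only with $\rho$ evaluated on a nonsingular reduction of the matrix.

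The proof is algebraic. It uses Trotter's description of Seifert matrices as lattices in the Alexander module \cite{Tr73}, and the splitting of vector bundles on the projective line. Passing between a matrix pencil and a rational matrix by a Schur complement is a standard device of linear systems theory. The central step is a local--global principle, Lemma~\ref{lem:global}.

Section~\ref{sec:seifert} collects facts on Seifert matrices, and Section~\ref{sec:pres} turns the problem into one about rational hermitian matrices. In Section~\ref{sec:main} we deduce the theorems from two technical lemmas, which are proved in Sections~\ref{sec:local} and~\ref{sec:global}. Section~\ref{sec:examples} contains the examples.

\begin{convention}
Knots and surfaces are oriented. For a commutative ring $k$ we write $\L_k=k[t^{\pm1}]$. A bar denotes the substitution $t\mapsto t^{-1}$, and $M^*=\ol{M}^T$. We write $\ord$ for the order of vanishing at $t=0$. A vector over $\Z$ or $\Z_p$ is \emph{primitive} if it is not divisible by any prime of that ring.
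\end{convention}

%===========================================
\section{Seifert matrices and the Blanchfield form}\label{sec:seifert}

\subsection{Enlargements and band twists}
A \emph{Seifert matrix} is an integral $2g\times2g$ matrix $V$ such that $J=V-V^T$ has determinant $1$. We put $\Delta_V=t^{-g}\det(tV-V^T)$. An \emph{enlargement} of $V$ is an integral matrix of the form
\[ \bp V&\xi&0\\ \xi^T&c&1\\ 0&0&0\ep\quad\text{or}\quad \bp V&\xi&0\\ \xi^T&c&0\\ 0&1&0\ep.\]
We say that $W$ \emph{reduces to} $V$ if $W$ arises from $V$ by enlargements and integral congruences. We use the following known facts.
\begin{itemize}
\item[(S1)] Every Seifert matrix reduces to a nonsingular one, possibly empty \cite{Le70,Tr73}.
\item[(S2)] Two Seifert matrices are S-equivalent if and only if their Blanchfield forms are isometric \cite{Tr73}.
\item[(S3)] Every enlargement of a Seifert matrix of $F$ is realized by stabilizing $F$, that is, by attaching a tube. If $V$ is S-equivalent to a Seifert matrix of $F$, then some iterated stabilization of $F$ has a Seifert matrix which reduces to $V$ \cite[Section~2]{FL18}.
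\end{itemize}

A band twist along an arc $\alpha$ replaces $V$ by $V+\eps xx^T$. Here $\eps=1$ for a right-handed twist, $\eps=-1$ for a left-handed one, and $x$ lists the intersection numbers of $\alpha$ with the basis of $H_1(F;\Z)$. The vector $x$ is primitive, and every primitive vector comes from an arc. The two edges of a band are oppositely oriented, so a right-handed twist changes a positive crossing into a negative one.

Let $E=\diag(\eps_1,\dots,\eps_n)$ with $\eps_i=\pm1$. We call $V$ \emph{$E$-trivializable} if there is an integral $2g\times n$ matrix $X$ with primitive columns such that
\[ \Delta_{V+XEX^T}=1.\]
For a Seifert matrix of $F$, this says exactly that band twists with signs $\eps_1,\dots,\eps_n$ lead to Alexander polynomial one. If $V$ is $E$-trivializable, then so is every matrix which reduces to $V$. Indeed, for an enlargement we add two zero rows to $X$, and the result of the twists is then an enlargement of $V+XEX^T$.

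\subsection{The Blanchfield form}
Put $z=(1-t)^{-1}$, so that $\ol z=1-z$. The matrix
\[ \V=V-zJ=(t-1)^{-1}(tV-V^T)\]
is hermitian, and
\begin{equation}\label{eq:det}
\det\V=t^g(t-1)^{-2g}\Delta_V=(-z\ol z)^g\Delta_V.
\end{equation}
The Blanchfield form of $V$ is the form $(x,y)\mapsto x^*\V^{-1}y\in\Q(t)/\L$ on the module $H_V=\L^{2g}/(tV-V^T)\L^{2g}$. If $V$ is a Seifert matrix of $K$, this form is isometric to $Bl(K)$; see \cite[Section~2.2]{BF15}.

Suppose that $V$ is nonsingular. Since $\Delta_V(1)=1$, the group $H_V$ is a module over $\L[z]=\Z[z,(z\ol z)^{-1}]$. The element $z$ acts on the constant vectors as $Z=VJ^{-1}$. With $\ol Z=I-Z$ we obtain
\[ H_V=\bigcup_{j\ge0}(Z\ol Z)^{-j}\Z^{2g}\ \subset\ \Q^{2g}.\]
The alternating form $\omega(x,y)=x^TJ^{-1}y$ satisfies $\omega(Zx,y)=\omega(x,\ol Zy)$.

Let $P=Q\Z^{2g}$, with $Q\in\GL_{2g}(\Q)$, be a $Z$-invariant lattice which is self-dual for $\omega$ and generates $H_V$. Then $V'=Q^{-1}VQ^{-T}$ is a Seifert matrix, because $J'=(Q^TJ^{-1}Q)^{-1}$ is integral and unimodular and $V'=(Q^{-1}ZQ)J'$. The map $Q$ identifies $H_{V'}$ with $H_V$. It preserves the Blanchfield forms over $\Q$. It therefore preserves them over $\Z$, since $\Delta_V^{-1}\L\cap\L_\Q=\L$.

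\begin{lemma}\label{lem:adapted}
Let $V$ be nonsingular and let $x_1,\dots,x_n$ generate $H_V$. Then there is a lattice $P$ as above which generates the same $\Z[z^{\pm1}]$-submodule of $H_V$ as $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Let $P_0$ be the $\Z[Z]$-module generated by the $x_i$, and choose $s$ with $(Z\ol Z)^sP_0\subset\Z^{2g}$. The form $\omega$ is integral on $P_1=Z^{2s}P_0$, because
\[\omega(Z^{2s}x,Z^{2s}y)=\omega\big((Z\ol Z)^sx,(Z\ol Z)^sy\big).\]
For some $j$ we have $(Z\ol Z)^j\Z^{2g}\subset P_1$. The dual lattice then satisfies $P_1^\#\subset(Z\ol Z)^{-j}\Z^{2g}$. So a power of $Z\ol Z$ annihilates $P_1^\#/P_1$, and this group splits as $D_0\oplus D_1$, with $Z$ nilpotent on $D_0$ and $\ol Z$ nilpotent on $D_1$.

As $\ol Z$ is invertible on $D_0$, this summand is isotropic for the nondegenerate $\Q/\Z$-valued form induced by $\omega$. The same holds for $D_1$, so $D_0^\perp=D_0$. The preimage $P$ of $D_0$ is thus self-dual and $Z$-invariant. It contains $P_1$, and a power of $Z$ maps it into $P_1$.
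\end{proof}

%===========================================
\section{Presentations}\label{sec:pres}

In Sections~\ref{sec:pres}, \ref{sec:local} and~\ref{sec:global} we fix a nonsingular Seifert matrix $V$ of size $2g\ge2$ and a diagonal $n\times n$ matrix $E$ with entries $\pm1$. We write $\Delta=\Delta_V$. Note that $\V^{-1}$ vanishes at $t=1$, and that it has no pole at $t=0$ because $\V(0)=V^T$.

\subsection{Constant presentations}
Let $k$ be $\Z$ or $\Z_p$.

\begin{definition}
A \emph{presentation} over $k$ is a pair $(X,T)$, where $X$ is a $2g\times n$ matrix over $\L_k$ and $T$ is a hermitian $n\times n$ matrix of rational functions, such that
\[ T-X^*\V^{-1}X\ \text{ has entries in }\L_k,\qquad \det T=\pm\Delta^{-1},\qquad T(1)=E.\]
The presentations \emph{equivalent} to $(X,T)$ are those of the form
\[ \big(XG+(tV-V^T)N,\ G^*TG\big),\]
where $G\in\SL_n(\L_k)$, $G(1)=I$ and $N$ is a matrix over $\L_k$. A presentation is \emph{constant} if $X$ has entries in $k$ and $T=E+X^T\V^{-1}X$.
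\end{definition}

If $\lambda(A)$ is isometric to the Blanchfield form of $V$ and $A(1)=E$, then we get a presentation over $\Z$. We take $T=A^{-1}$, and we let the columns of $X$ represent the images of the standard generators.

To a presentation we attach the hermitian matrix
\[ M(X,T)=\bp \V&X\\ X^*&X^*\V^{-1}X-T\ep.\]
By \eqref{eq:det} its determinant is $\pm t^g(t-1)^{-2g}$. For a constant presentation the lower right block is $-E$. For any constant matrix $X$ we have
\begin{equation}\label{eq:border}
\det\bp\V&X\\X^T&-E\ep=\pm\det(\V+XEX^T)=\pm t^g(t-1)^{-2g}\Delta_{V+XEX^T}.
\end{equation}
Hence $V$ is $E$-trivializable if and only if there is a constant presentation over $\Z$ whose matrix $X$ has primitive columns.

A hermitian matrix of Laurent polynomials with no pole at $0$ is constant. It follows that a presentation is constant as soon as $X$ is constant and $T$ has no pole at $0$.

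\subsection{Making the columns primitive}

\begin{lemma}\label{lem:primitive}
Let $(X,T)$ be a constant presentation over $k$. Let $w\in k^{2g}$ be primitive with $(V+XEX^T)w=0$, and put $u=EX^Tw$. Suppose that for every prime $p$ of $k$, either $p$ does not divide $u$ or $p$ divides no column of $X$. Then $(X,T)$ is equivalent to a constant presentation with primitive columns.
\end{lemma}

\begin{proof}
The vector $y=Jw$ is primitive, and $y^Tw=0$. From $Vw=-Xu$ we get
\[ (tV-V^T)w=y-(t-1)Xu\qquad\text{and}\qquad u^TT(0)=u^TE-w^TX=0.\]
Let $\phi\in k^n$ satisfy $\phi^Tu=0$, and put $G=I+(t-1)u\phi^T\in\SL_n(\L_k)$. The first identity gives $XG+(tV-V^T)w\phi^T=X+y\phi^T$. The second shows that $G^*TG$ has no pole at $0$. So $(X+y\phi^T,G^*TG)$ is a constant presentation equivalent to $(X,T)$. Its columns are $x_i+\phi_iy$, where the $x_i$ are the columns of $X$.

It remains to choose $\phi$. Let $I_0$ be the set of $i$ with $x_i\in ky$. For these indices $u_i=0$, and we choose $\phi_i$ so that $x_i+\phi_iy=y$. For $i\notin I_0$, the vector $x_i$ is nonzero in the free module $k^{2g}/ky$. So there is a finite set of primes containing every prime divisor of $x_i+\phi_iy$, whatever $\phi_i$ is.

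Let $p$ be one of these primes, and let $I_p$ be the set of $i\notin I_0$ for which $p$ divides $x_i$. If $I_p$ is empty, put $\phi^{(p)}=0$. Otherwise there is a $j$ with $p\nmid u_j$. Then $j\notin I_0\cup I_p$, and we put $\phi^{(p)}=\sum_{i\in I_p}(u_je_i-u_ie_j)$. This vector is orthogonal to $u$. Modulo $p$ it replaces $x_i$ by $u_jy\ne0$ for $i\in I_p$, and it leaves the other columns unchanged. By the Chinese remainder theorem, a $k$-linear combination of the $\phi^{(p)}$ provides the coordinates $\phi_i$ for $i\notin I_0$.
\end{proof}

\subsection{Completions}\label{sec:completions}
Fix a prime $p$, and put $\O=\Z_p[[t]]$ and $\K=\O[t^{-1}]$. The element $z$ is a unit of the local ring $\O$, so in Definition~\ref{def:rho} we may replace $tV-V^T$ by $\V$. If the columns of an integral matrix $X'$ generate $\operatorname{coker}V^T$, then $(\V\ \,X')$ is surjective over $\O$ and can be extended to an invertible matrix. This proves the bound on $\rho(V)$ stated in the introduction.

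The ring $\K$ is a principal ideal domain whose units are $t^j\O^\times$, $j\in\Z$. In the field $\K/p=\F_p((t))$ the element $\Delta$ is nonzero. Thus $\K/p\Delta=\K/p\times\K/\Delta$ is Artinian, and its special linear group is generated by elementary matrices. Hence
\begin{equation}\label{eq:lift}
\SL_n(\K)\to\SL_n(\K/p)\times\SL_n(\K/\Delta)\quad\text{is onto.}
\end{equation}
Let $\widehat H=\K^{2g}/\V\K^{2g}$, which is annihilated by $\Delta$. We write $X\simeq X'$ if corresponding columns of $X$ and $X'$ have the same class in $\widehat H$.

A \emph{completion} is a matrix
\[ M'=\bp\V&X'\\Y'&W'\ep\in\GL_{2g+n}(\K).\]
We put $T_{M'}=Y'\V^{-1}X'-W'$. The columns of $X'$ generate $\widehat H$. For example, $M(X,T)$ is a completion, with $T_{M(X,T)}=T$. If $G_1,G_2\in\GL_n(\K)$, then the operation
\begin{equation}\label{eq:move}
M'\ \longmapsto\ \bp I&0\\B_2&G_2\ep M'\bp I&B_1\\0&G_1\ep
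\end{equation}
gives another completion, and it replaces $T_{M'}$ by $G_2T_{M'}G_1$.

\begin{definition}
A completion $M'$ is \emph{good} if it has entries in $\O$, if $\det M'\in t^g\O^\times$, and if $(w^T\ \,u^T)M'(0)=0$ for some $w\in\Z_p^{2g}$ and some primitive $u\in\Z_p^n$. A presentation $(X,T)$ \emph{fits} $M'$ if $X'\simeq XG_0$ for some $G_0\in\SL_n(\K)$.
\end{definition}

The operation \eqref{eq:move} preserves goodness if both outer factors are invertible over $\O$.

\begin{lemma}\label{lem:good}
A presentation $(X,T)$ over $\Z_p$ fits a good completion in each of the following cases:
\begin{enumerate}
\item $n>\rho(V)$;
\item the columns of $X$ span the same $\O$-submodule of $\widehat H$ as the vectors of $\Z^{2g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Definition~\ref{def:rho}, after adding an identity block, gives a matrix $M_0$ of size $2g+n-1$ over $\O$ with upper left block $\V$ and with $\det M_0\in t^e\O^\times$ for some $e\le g$. If $e<g$, then $M'=M_0\oplus(t^{g-e})$ is good. If $e=g$, choose a primitive vector $v$ with $v^TM_0(0)=0$ and a vector $\eta$ with $v^T\eta=1$. Then
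\[ M'=\bp M_0&\eta\\0&1\ep\]
is good, since $(v^T\ \,{-1})M'(0)=0$.

The matrix $M_0$ shows that $\widehat H$ has $n-1$ generators $h_1,\dots,h_{n-1}$. Over a local ring, $\GL_n$ acts transitively on the generating $n$-tuples of a module. The stabilizer of $(h_1,\dots,h_{n-1},0)$ contains matrices of every unit determinant. Applying this to the local factors of $\K/\Delta$, we see that $\SL_n(\K/\Delta)$ acts transitively on the generating $n$-tuples of $\widehat H$. By \eqref{eq:lift}, $(X,T)$ fits $M'$.

(2) Choose $X'\simeq X$ with entries in $\O$. Since $\V(0)$ is injective, the module $\O^{2g}/\V\O^{2g}$ has no $t$-torsion and embeds in $\widehat H$. So $(\V\ \,X')$ is surjective over $\O$. Extend it to a matrix in $\GL_{2g+n}(\O)$, and multiply the last row by $t^g$.
\end{proof}

%===========================================
\section{The main theorem}\label{sec:main}

\subsection{Statement of the main theorem}
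The following theorem has the hypotheses of \cite[Theorem~5.1]{BF14} and a stronger conclusion.

\begin{theorem}\label{thm:signed}
Let $K$ be a knot with $\Delta_K\ne1$. Let $A$ be a hermitian $n\times n$ matrix over $\L$ such that $\lambda(A)\cong Bl(K)$ and $A(1)$ is congruent over $\Z$ to a diagonal matrix $E$. Consider the nonsingular matrices $V$ which are S-equivalent to a Seifert matrix of $K$.
\begin{enumerate}
\item Every such $V$ with $\rho(V)<n$ is $E$-trivializable.
\item At least one such $V$ is $E$-trivializable.
\end{enumerate}
\end{theorem}

The entries of $E$ are $\pm1$ because $\det A=\pm\Delta_K$.

\subsection{The main technical lemmas}
We keep the notation of Section~\ref{sec:pres}.

\begin{lemma}\label{lem:local}
If a presentation over $\Z_p$ fits a good completion, then it is equivalent to a constant presentation with primitive columns.
\end{lemma}

\begin{lemma}\label{lem:global}
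Suppose that a presentation over $\Z$ is, for every prime $p$, equivalent over $\Z_p$ to a constant presentation with primitive columns. Then the same holds over $\Z$.
\end{lemma}

\subsection{Proofs of the theorems assuming Lemmas~\ref{lem:local} and~\ref{lem:global}}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
After a constant change of basis we have $A(1)=E$. Let $V$ be a nonsingular matrix in the S-equivalence class; one exists by (S1). By (S2), the matrix $A$ gives a presentation $(X,A^{-1})$ over $\Z$.

If $n>\rho(V)$, then Lemma~\ref{lem:good}(1) and Lemma~\ref{lem:local} apply at every prime. Lemma~\ref{lem:global} then shows that $V$ is $E$-trivializable. This proves (1).

For (2), apply Lemma~\ref{lem:adapted} to the classes of the columns of $X$. The resulting lattice $P$ gives a nonsingular Seifert matrix $V'$, which is S-equivalent to $V$ by (S2). We obtain a presentation for $V'$ whose columns represent the same elements of $H_{V'}=H_V$. Since $z$ is a unit of $\Z_p[[t]]$, this presentation satisfies the hypothesis of Lemma~\ref{lem:good}(2) at every prime. We conclude as before.
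\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V$ is empty there is nothing to prove. We have $n(K)\le u_a(K)\le u_a(F)$ by \cite[Theorem~1.1]{BF15}. If $m$ band twists suffice, then the matrix in \eqref{eq:border} has size $2g+m$ and determinant $\pm t^g(t-1)^{-2g}$, so $\rho(V)\le m$. Neither argument uses that $V$ is nonsingular.

For the upper bound, take a matrix $A$ realizing $n(K)$. Add an identity block to bring its size up to $\max\{n(K),\rho(V)+1\}$, and apply Theorem~\ref{thm:signed}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $A$ realize $n=n(K)$, and let $E$ be a diagonal form of $A(1)$.

(1) The Seifert matrix of $F$ reduces to a nonsingular matrix $V$, and $\det V$ is the leading coefficient of $\Delta_K$. By hypothesis $\operatorname{coker}V$ can be generated by $n-1$ elements, so $\rho(V)<n$. Hence $V$ is $E$-trivializable, and so is the Seifert matrix of $F$. For the last assertion take $F$ of minimal genus.

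(2) This follows from Theorem~\ref{thm:signed}(2) and (S3).

(3) Let $V$ be as in Theorem~\ref{thm:signed}(2), and let $V_0=V+XEX^T$ have $\Delta_{V_0}=1$. By (S1) the matrix $V_0$ reduces to the empty matrix. By (S3) it is the Seifert matrix of a stabilized disk, whose boundary is the unknot. After $n$ band twists this surface has Seifert matrix $V$. Its boundary $K'$ satisfies $u(K')\le n$, and $2g(K')$ is at most the size of $V$, which is $\deg\Delta_K$. The opposite inequalities hold because $K'$ is S-equivalent to $K$.
\end{proof}

%===========================================
\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

We first normalize $T$ modulo $p$. We then compare it with the given completion, and lift the comparison to $\Z_p$.

\subsection{Hermitian matrices over a field}
Let $k$ be a field. A \emph{lattice} is a free $k[[t]]$-submodule of rank $n$ in $k((t))^n$. For $a\in\Z^n$ we write $t^a=\diag(t^{a_1},\dots,t^{a_n})$.

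\begin{lemma}\label{lem:balanced}
Let $T$ be a nonsingular hermitian matrix over $k(t)$. There is a $G\in\GL_n(\L_k)$ with $G(1)=I$ such that the elementary divisors $t^{a_1},\dots,t^{a_n}$ of $G^*TG$ over $k[[t]]$ satisfy $|a_i-a_j|\le1$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $L=Ck[[t]]^n$ be a lattice. Extend $\L_k^n$ to a vector bundle on $\mathbb P^1_k$, using $L$ at $0$ and $((TC)^*)^{-1}k[[t^{-1}]]^n$ at $\infty$. By the Birkhoff--Grothendieck theorem, which holds over any field \cite{HM82}, this bundle is a sum of line bundles. This means that there are $G\in\GL_n(\L_k)$ and $a\in\Z^n$ with
\[ L=Gt^{-a}k[[t]]^n,\qquad G^*TG=Ut^a,\qquad U\in\GL_n(k[[t]]).\]
In particular $\sum a_i=d:=\ord\det T$. For $m\in\Z$ put
\[ W_m(L)=\{x\in\L_k^n\cap t^{m+1}L\ :\ x^*TL\subset k[[t]]\}.\]
Let $m_0=\lfloor d/n\rfloor$. We will see that these spaces are finite dimensional, and we choose $L$ so that $\dim W_{m_0}(L)+\dim W_{m_0+1}(L)$ is minimal.

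Use the columns of $G$ as a basis. Then $W_m(L)$ consists of the $x\in k[t^{-1}]^n$ with $\ord x_i\ge m+1-a_i$, so its dimension is $\sum\max\{a_i-m,0\}$.

Suppose that the largest exponent $a_1$ and the smallest exponent $a_2$ differ by at least $2$. A vector space is not the union of two hyperplanes, so there is a $v\in k^n$ with $v_2\ne0$ and $(U(0)v)_1\ne0$. Put $L^+=L+kt^{-1}t^{-a}v$. Then $W_m(L^+)$ consists of the $x\in k[t^{-1}]^n$ such that
\[ x(\infty)^TU(0)v=0\quad\text{and}\quad x\in t^{m+1}L+c\,t^mt^{-a}v\ \text{ for some }c\in k.\]
The elements with $c=0$ form a subspace $W'$ of codimension at most one, and $W'\subset W_m(L)$. If $m<a_1$, then $e_1\in W_m(L)\setminus W'$. If $m>a_2$, then $x_2\in k[t^{-1}]\cap tk[[t]]=0$, which forces $c=0$. Hence $\dim W_m(L^+)\le\dim W_m(L)$ for all $m$, with strict inequality if $a_2<m<a_1$.

We have $a_2\le m_0<a_1$, so one of $m_0$ and $m_0+1$ lies strictly between $a_2$ and $a_1$. This contradicts the choice of $L$. Thus $|a_i-a_j|\le1$ for all $i,j$. Finally we replace $G$ by $GG(1)^{-1}$.
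\end{proof}

Order the exponents so that $a_1\le\dots\le a_n$. If $\mu_1\le\dots\le\mu_n$ are any integers with the same sum, then
\begin{equation}\label{eq:dominance}
\mu_1+\dots+\mu_j\le a_1+\dots+a_j\qquad\text{for all }j.
\end{equation}
This is clear if $\mu_j\le a_1$. Otherwise $\mu_i\ge a_1+1\ge a_i$ for all $i>j$, and it follows by subtracting from the total sums.

\subsection{A gluing lemma}

\begin{lemma}\label{lem:glue}
Let $G_1,G_2\in\GL_n(\K)$. Suppose that modulo $p$ the matrix $G_1$ is upper unitriangular and $G_2$ is lower unitriangular. Then there is a $G\in\SL_n(\L_{\Z_p})$ with $G(1)=I$ such that $G_1^{-1}G$ and $G^*G_2^{-1}$ lie in $\GL_n(\O)$.
\end{lemma}

\begin{proof}
Consider the $\Z_p$-linear map
\[ \Phi\colon\L_{\Z_p}^n\to\Z_p^n\oplus\K^n/G_1\O^n\oplus\K^n/G_2^T\O^n,\qquad x\mapsto(x(1),x,\ol x).\]
For large $j$ we have $\Phi(t^{-j}e_i)=(e_i,t^{-j}e_i,0)$ and $\Phi(t^je_i)=(e_i,0,t^{-j}e_i)$. So the cokernel of $\Phi$ is finitely generated over $\Z_p$.

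Modulo $p$, the map $\Phi$ respects the filtrations given by the standard flag. On each graded piece it is the bijection
\[\L_{\F_p}\to\F_p\oplus\big(\F_p((t))/\F_p[[t]]\big)^2,\qquad f\mapsto(f(1),f,\ol f).\]
By Nakayama's lemma $\Phi$ is onto.

Let the $i$-th column of $G$ be a preimage of $(e_i,0,0)$. Then $G(1)=I$, and $G_1^{-1}G$ and $G^*G_2^{-1}$ have entries in $\O$. The determinants of $G_1$ and $G_2$ are units of $\K$ congruent to $1$ modulo $p$, so they lie in $\O^\times$. Hence both $\det G$ and $\ol{\det G}$ lie in $\O$. So $\det G$ is constant, and it equals $1$. The lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $(X,T)$ fit the good completion $M'$. The matrices $T$ and $T_{M'}$ have entries in $\K[\Delta^{-1}]$, so they can be reduced modulo $p$. Their determinants differ by a unit of $\O$. Let $t^{\mu_1},\dots,t^{\mu_n}$, with $\mu_1\le\dots\le\mu_n$, be the elementary divisors of $T_{M'}$ modulo $p$.

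\smallskip
\noindent\textbf{Step 1.} Apply Lemma~\ref{lem:balanced} to $T$ modulo $p$. The determinant of the resulting matrix $G$ is a power of $t$. We make it $1$ by multiplying the first column by a power of $t$, which does not change the principal minors of $G^*TG$. Now $G$ is a product of elementary matrices over the Euclidean ring $\L_{\F_p}$. So it lifts to $\SL_n(\L_{\Z_p})$, and we may normalize the lift to have value $I$ at $t=1$.

We pass to the corresponding equivalent presentation, which still fits $M'$. By \eqref{eq:dominance}, the leading principal minors $D_1,\dots,D_n$ of $T$ modulo $p$ now satisfy
\[ \ord D_j\ge\mu_1+\dots+\mu_j,\]
with equality for $j=n$. They are nonzero because $T(1)=E$.

\smallskip
\noindent\textbf{Step 2.} Let $C$ be the matrix whose first column has entries
\[(-1)^{j-1}t^{-(\mu_1+\dots+\mu_j)}D_j,\qquad j=1,\dots,n,\]
which has $1$ in the positions $(j,j+1)$, and which is zero elsewhere. Then $C\in\GL_n(\F_p[[t]])$, and the leading principal minors of $Ct^\mu$ are $D_1,\dots,D_n$.

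By the Smith normal form, there are $U_1\in\SL_n(\O)$ and $U_2\in\GL_n(\O)$ with $U_2T_{M'}U_1\equiv Ct^\mu$ modulo $p$. We replace $M'$ by $(I\oplus U_2)M'(I\oplus U_1)$. This completion is still good, and $(X,T)$ still fits it. Now $T_{M'}$ and $T$ have the same nonzero leading principal minors modulo $p$. Gaussian elimination gives
\[ T_{M'}\equiv R_2TR_1\pmod p,\]
where $R_1$ is upper and $R_2$ is lower unitriangular over $\F_p((t))$.

\smallskip
\noindent\textbf{Step 3.} Since $(X,T)$ fits $M'$, by \eqref{eq:lift} there is a $G_1\in\SL_n(\K)$ with $X'\simeq XG_1$ and $G_1\equiv R_1$ modulo $p$. Write $X'=XG_1+\V B_1$. The invertible matrices $M'$ and $M(X,T)\left(\begin{smallmatrix}I&B_1\\0&G_1\end{smallmatrix}\right)$ have the same first $2g$ rows. Therefore
\begin{equation}\label{eq:compare}
M'=\bp I&0\\B_2&G_2\ep M(X,T)\bp I&B_1\\0&G_1\ep
\end{equation}
for some $B_2$ and some $G_2\in\GL_n(\K)$. Then $T_{M'}=G_2TG_1$, so $G_2\equiv R_2$ modulo $p$.

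Let $G$ be given by Lemma~\ref{lem:glue}. We replace $(X,T)$ by $(XG,G^*TG)$, and $M'$ by the good completion $(I\oplus G^*G_2^{-1})M'(I\oplus G_1^{-1}G)$. After this, \eqref{eq:compare} holds with $G_1=G_2=I$ and with new matrices $B_1,B_2$.

\smallskip
\noindent\textbf{Step 4.} Choose a matrix $B$ over $\L_{\Z_p}$ such that $B(1)=0$ and such that $B-B_1$ and $B^*-B_2$ have entries in $\O$. These conditions prescribe the negative, positive and constant coefficients of $B$. As $t-1$ divides $B$, the presentation $(X+\V B,T)$ is equivalent to $(X,T)$. Its matrix is
\[ M(X+\V B,T)=\bp I&0\\B^*-B_2&I\ep M'\bp I&B-B_1\\0&I\ep,\]
so it is a good completion. We rename $X+\V B$ as $X$.

The three blocks of $M(X,T)$ other than $\V$ consist of Laurent polynomials. Since $M(X,T)$ is hermitian and has entries in $\O$, these blocks are constant. So the presentation is constant. Goodness gives a vector $w$ and a primitive vector $u$ with $Vw+Xu=0$ and $X^Tw=Eu$. Thus $w$ is primitive and $(V+XEX^T)w=0$. Lemma~\ref{lem:primitive} now completes the proof of Lemma~\ref{lem:local}.\qed

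%===========================================
\section{Proof of Lemma~\ref{lem:global}}\label{sec:global}

Let $(X,T)$ be the given presentation over $\Z$. We start from a rational change of basis which removes the pole of $T$ at $0$. We then modify it by a sequence of simple moves, until it is $p$-adically close to the given local solution at every prime where integrality could fail.

\subsection{The moves}
Let $k$ be $\Q$ or $\Q_p$. For $G\in\GL_n(\L_k)$ we define the lattices
\[ L(G)=Gk[[t]]^n,\qquad L'(G)=(G^*T)^{-1}k[[t]]^n.\]
The matrix $G^*TG$ has no pole at $0$ if and only if $L(G)\subset L'(G)$. In that case $L'(G)/L(G)$ has dimension $\ord\det T=g\ge1$.

For $u,\phi\in k^n$ with $\phi^Tu=1$ we put
\[ e(u,\phi)=I+(t^{-1}-1)u\phi^T.\]
This matrix has determinant $t^{-1}$ and value $I$ at $t=1$. The inverse of $e(u,\phi)^*$ is $e(\phi,u)$. It follows that
\begin{equation}\label{eq:step}
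\begin{aligned}
L(Ge(u,\phi))&=L(G)+k\,t^{-1}Gu,\\
L'(Ge(u,\phi))&=L'(G)+k\,t^{-1}(G^*T)^{-1}\phi.
\end{aligned}
\end{equation}

A \emph{chain} is an increasing sequence of lattices with one-dimensional successive quotients. We identify a lattice over $\Q$ with its span over $\Q_p[[t]]$. All lattices below lie between $t^Nk[[t]]^n$ and $t^{-N}k[[t]]^n$ for one fixed $N$. They are thus points of finite dimensional Grassmannians, and convergence refers to the $p$-adic topology there.

\subsection{Approximating the local solutions}
By Lemma~\ref{lem:balanced} there is a $G_0\in\GL_n(\L_\Q)$ with $G_0(1)=I$ and $L(G_0)\subset L'(G_0)$. Choose a chain
\[ L(G_0)=L_0\subset\dots\subset L_g=L'(G_0).\]
Let $S$ be a finite nonempty set of primes containing the prime divisors of $\det V$ and of the denominators of $G_0$. For $p\in S$, let $G_p\in\SL_n(\L_{\Z_p})$ be the matrix in the given equivalence over $\Z_p$. So $G_p(1)=I$ and $L(G_p)\subset L'(G_p)$.

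Choose $m$ so large that $L(t^{-m}G_p)\supset L_g$ for all $p\in S$. The codimension $\ell$ of $L_0$ in $L(t^{-m}G_p)$ is $mn+\ord\det G_0$, which does not depend on $p$. For each $p\in S$ we extend $L_0,\dots,L_g$ to a chain $L_{0,p}\subset\dots\subset L_{\ell+g,p}$ over $\Q_p$ with
\[ L_{\ell,p}=L(t^{-m}G_p),\qquad L_{\ell+g,p}=L'(t^{-m}G_p).\]

\begin{claim}
For $0\le i\le\ell$ there are matrices $G^\nu$ and chains
\[ L(G^\nu)=L_i^\nu\subset\dots\subset L_{i+g}^\nu=L'(G^\nu)\]
over $\Q$, indexed by $\nu=1,2,\dots$, with the following properties:
\begin{enumerate}
\item $G^\nu$ is the product of $G_0$ and $i$ matrices $e(u,\phi)$ with $u,\phi\in\Z[1/S]^n$;
\item $L_j^\nu\to L_{j,p}$ as $\nu\to\infty$, for all $p\in S$ and $i\le j\le i+g$.
\end{enumerate}
\end{claim}

For $i=0$ we take the constant sequence. Suppose that the claim holds for some $i<\ell$. Since $g\ge1$, the lattice $L^\nu_{i+1}$ is already defined. It equals $L(G^\nu)+\Q\,t^{-1}G^\nu u^\nu$ for a primitive vector $u^\nu\in\Z^n$.

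For $p\in S$, the lattices over $\Q_p$ which contain $L^\nu_{i+g}$ with codimension one form a projective space $\Pi_p^\nu$. The second formula of \eqref{eq:step} provides homogeneous coordinates $\phi$ on it. Since $L^\nu_{i+g}\to L_{i+g,p}$, there are points of $\Pi^\nu_p$ which converge to $L_{i+g+1,p}$.

Because $u^\nu$ is primitive, the vectors $\phi\in\Z[1/S]^n$ with $\phi^Tu^\nu=1$ form an affine space $\Z[1/S]^{n-1}$. The ring $\Z[1/S]$ is dense in $\prod_{p\in S}\Q_p$, and an affine chart is dense in projective space. So these vectors are dense in $\prod_{p\in S}\Pi^\nu_p$. We can therefore choose such vectors $\phi^\nu$ so that
\[ L^\nu_{i+g+1}:=L'(G^\nu e(u^\nu,\phi^\nu))\]
converges to $L_{i+g+1,p}$ for all $p\in S$. By \eqref{eq:step}, the matrices $G^\nu e(u^\nu,\phi^\nu)$ satisfy the claim for $i+1$. This proves the claim.

\smallskip
Now take $i=\ell$ and replace $G^\nu$ by $t^mG^\nu$. Then $G^\nu\in\SL_n(\L_{\Z[1/S]})$ and $G^\nu(1)=I$. The powers of $t$ occurring in $G^\nu$ are bounded independently of $\nu$. For $p\in S$ we have $L(G^\nu)\to L(G_p)$ and $L'(G^\nu)\to L'(G_p)$.

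We show that $G^\nu\to G_p$ coefficientwise. Choose $c_\nu\in\Z_p$ such that the largest $p$-adic absolute value of a coefficient of $c_\nu G^\nu$ is $1$. By compactness, every subsequence of $(c_\nu,c_\nu G^\nu)$ has a limit point $(c,G_\infty)$. Here $G_\infty\ne0$ and $G_\infty(1)=cI$. In the limit, the columns of $G_\infty$ lie in $L(G_p)$, and $G_\infty^*TL'(G_p)\subset\Q_p[[t]]^n$. These two conditions say that the Laurent polynomial matrix $G_p^{-1}G_\infty$ has no pole at $0$ and no pole at $\infty$. Thus $G_\infty=cG_p$. In particular $c\neq0$, and $G^\nu\to G_p$ follows.

\subsection{Conclusion of the proof}
Over a ring in which $\det V$ is invertible, division with remainder gives a unique expression
\[ XG+(tV-V^T)N_G=X_G,\]
where $X_G$ is constant and $N_G$ is a matrix of Laurent polynomials. Both depend linearly on $G$. For $G=G^\nu$ their coefficients lie in $\Z[1/S]$. For $G=G_p$ they are the matrices of the given local equivalence, so their coefficients lie in $\Z_p$ and the columns of $X_{G_p}$ are primitive.

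Take $G=G^\nu$ with $\nu$ large. Then $G$, $N_G$ and $X_G$ are integral at all $p\in S$, and hence they have coefficients in $\Z$. No prime of $S$ divides a column of $X_G$. Since $G^*TG$ has no pole at $0$, the pair $(X_G,G^*TG)$ is a constant presentation over $\Z$ equivalent to $(X,T)$.

The matrix $V_0=V+X_GEX_G^T$ has $\Delta_{V_0}=1$ and $g\ge1$, so it is singular. Let $w$ be a primitive vector in its kernel, and put $u=EX_G^Tw$. If $p\notin S$, then $X_Gu=-Vw$ is not divisible by $p$, so neither is $u$. Lemma~\ref{lem:primitive} therefore applies, and this completes the proof of Lemma~\ref{lem:global}.\qed

%===========================================
\section{Examples}\label{sec:examples}

The first example shows that $\rho(V)$ is not bounded in terms of $n(K)$.

\begin{example}\label{ex:rho}
Let $g\ge2$, $c=g!$ and $c_i=c+ic^{g+1}$ for $i=1,\dots,g$. Put
\[ V=\bigoplus_{i=1}^g\bp0&c_i\\c_i-1&0\ep,\qquad\text{so that}\qquad \V=\bigoplus_{i=1}^g\bp0&c_i-z\\c_i-\ol z&0\ep.\]
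The Blanchfield form is the hyperbolic form on $\bigoplus\L/f_i$, where $f_i=c_i(t-1)+1$. The $f_i$ are pairwise comaximal, since every prime dividing $c_i-c_j$ divides $c_i$. So the Blanchfield form is presented by $\left(\begin{smallmatrix}0&f\\ \ol f&0\end{smallmatrix}\right)$, where $f=\prod f_i$. By \cite[Theorem~1.1]{FL19}, a presentation of size $2$ with signature zero at $t=1$ implies $u_a(K)\le2$. Thus $n(K)\le2$.

Take $p=2$ and substitute $t=c/(c-1)\in2\Z_2$, so that $\ol z=c$. Then $g$ rows of $\V$ become divisible by $c^{g+1}$. If we add fewer than $g$ rows and columns, the determinant is divisible by $c^{g+1}$, so it does not divide $t^g$. Hence $\rho(V)\ge g$. As $\operatorname{coker}V$ has $g$ generators, we get $\rho(V)=g$.
\end{example}

If $V$ is nonsingular of size $2$, then $Z\ol Z=(\det V)I$, and so $H_V=\Z[1/\det V]^2$. By Section~\ref{sec:seifert}, two such Seifert matrices have isometric Blanchfield forms if they are congruent by an element of $\SL_2(\Z[1/\det V])$. We use this in the remaining examples.

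\begin{example}\label{ex:gap}
Fix $g\ge1$. Let $m=3^k=2c-1$ with $k$ large, and put
\[ V_b=\bp0&c\\c-1&b\ep,\qquad W_b=V_b\oplus V_1^{\oplus(g-1)}.\]
Let $F_b$ be a Seifert surface with Seifert matrix $W_b$. We consider $b=4^j$.

The matrices $V_b$ and $V_1$ are congruent by $\diag(2^{j},2^{-j})$, and $\det V_1$ is even. So they have isometric Blanchfield forms, and they are congruent over $\Z_p$ for odd $p$. They are also congruent over $\Z_2$, since a change of basis alters $b$ by any multiple of $m$. In particular $n(\partial F_b)$ and $\rho(W_b)$ do not depend on $j$.

For $x=(c,1)^T$ the matrix $V_1-xx^T$ is singular, so its Alexander polynomial is $1$. Thus $u_a(F_1)\le g$. The rational Alexander module needs $g$ generators, so $n(\partial F_1)=u_a(F_1)=g$, and $\rho(W_1)\le g$.

Suppose that $u_a(F_b)\le g$. Adding zero columns if necessary, we get a $2g\times g$ matrix $X$ with $\Delta_{W_b+XEX^T}=1$. List the first basis vectors of the $g$ blocks before the second ones, and split $X$ accordingly into square blocks $X_1$ and $X_2$. At $z=c$ we have
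\[ W_b-zJ+XEX^T=\bp X_1E&0\\X_2E&I\ep\bp X_1^T&X_2^T\\mI&D\ep,\qquad D=\diag(b,1,\dots,1).\]
By \eqref{eq:det} the determinant is $q=(c(c-1))^g$. So $y=\det X_1$ divides $q$, and $y^2b\equiv\pm q$ modulo $m$. The number $q$ is prime to $m$ and has $o(m)$ divisors as $k\to\infty$. This confines $b$ to $o(m)$ residue classes modulo $m$, whereas the powers of $4$ occupy $m/3$ classes.

Hence for large $k$ there is a $b=4^j$ with $u_a(F_b)>g$. Theorem~\ref{thm:main} then gives $u_a(F_b)=g+1$ and $\rho(W_b)=\rho(W_1)=g$.
\end{example}

The last example shows that it can be necessary to raise the genus of the knot.

\begin{example}\label{ex:twobridge}
Let $K$ be the genus one two-bridge knot with Seifert matrix $V=\left(\begin{smallmatrix}2&1\\0&13\end{smallmatrix}\right)$. We have
\[ QVQ^T=\bp1&1\\0&26\ep\qquad\text{for}\qquad Q=\frac14\bp1&1\\-13&3\ep\in\SL_2(\Z[1/26]).\]
So $K$ has the Blanchfield form of a twist knot, and $u_a(K)=n(K)=1$.

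Suppose that one crossing change turns $K$ into a knot $K_1$ with $\Delta_{K_1}=1$ and $g(K_1)\le1$. By a consequence of Gabai's work \cite[Theorem~2.1]{KL06}, the least genus of a Seifert surface for $K$ disjoint from the crossing circle is $\max\{g(K),g(K_1)\}=1$. By \cite{HT85}, every genus one Seifert surface of $K$ is a plumbing of the two standard bands, so its Seifert matrix is congruent to $V$ or $V^T$. Hence $V\pm xx^T$ is singular for some $x\in\Z^2$, which forces
\[ 13x_1^2-x_1x_2+2x_2^2=26.\]
The left side is at least $103x_1^2/8$, so $|x_1|\le1$, and these values give no integral solution. Thus every knot with Alexander polynomial one at Gordian distance one from $K$ has genus greater than $g(K)$.
\end{example}

\end{document}
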